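\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rq}{Remark}
\newtheorem{Assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\bm{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Large deviations for stable-driven particle systems]{Large deviations for mean-field particle systems with stable noise and singular interactions}
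\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dawson--G\"artner large deviation principle, with matching upper and lower bounds on the Skorokhod space, for mean-field particle systems driven by $\alpha$-stable processes with $\alpha\in(1,2)$. The interaction kernel is only measurable. It may have a singularity in $L^p$ for any $p>d/(\alpha-1)$, which is the whole subcritical range. The noise may be rotationally invariant or cylindrical, and any independent L\'evy process may be added to it. Girsanov's theorem, on which the Brownian theory rests, cannot remove a drift from a pure jump process. We replace it by an approximation theorem for the laws of finite rate: the law on a time grid is prescribed, and the McKean--Vlasov fixed point problem is solved for the bridges between the grid points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

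Let $(Z^i)_{i\geq1}$ be independent copies of a L\'evy process $Z$ on $\R^d$. The main example is the rotationally invariant $\alpha$-stable process, with $\alpha\in(1,2)$. On a fixed interval $[0,T]$, we study the particle system
\begin{equation}\label{particles}
\begin{cases}
dX^{i}_t=\Big[b_0(t,X^{i}_t,\mu^N_t)+\dfrac1N\displaystyle\sum_{j\neq i}K(t,X^{i}_t,X^{j}_t)\Big]dt+dZ^i_t,\qquad i\in\{1,\dots,N\},\\
\mu^N_t:=\dfrac1N\displaystyle\sum_{j=1}^N\delta_{X^{j}_t},
\end{cases}
\end{equation}
where the kernel $K$ is allowed to be discontinuous and unbounded. Setting
\begin{equation}\label{defb}
b(t,x,\mu):=b_0(t,x,\mu)+\int_{\R^d}K(t,x,y)\,d\mu(y),
\end{equation}
one expects the empirical measure of the trajectories $L^N:=\frac1N\sum_i\delta_{X^i}$ to approach the law of the solution to the McKean--Vlasov Stochastic Differential Equation (SDE)
\begin{equation}\label{MKV}
dX_t=b(t,X_t,\mathrm{Law}(X_t))\,dt+dZ_t.
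\end{equation}
The large deviation problem is to find, at the exponential scale, the probability that $L^N$ is close to some other law $Q$. There is a natural candidate. Let $P^Q$ be the law of the linear SDE obtained by inserting the time marginals of $Q$ into the drift of \eqref{MKV}, started from $Q_0$. Given the initial positions, the probability should behave like
\begin{equation}\label{guess}
\exp\big(-N\,H(Q\,|\,P^Q)\big),
\end{equation}
where $H$ is the relative entropy.\\

For Brownian noise, the theory goes back to Tanaka \cite{Tanaka} and to Dawson and G\"artner \cite{DG}. Budhiraja, Dupuis and Fischer \cite{BDF} developed a weak convergence approach, and Fischer \cite{Fischer} studied the entropic form \eqref{guess} of the rate function. Bounded measurable interactions were considered by Lacker \cite{Lacker}. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} proved the large deviation principle for kernels in subcritical Lebesgue spaces. These results on irregular interactions use Girsanov's theorem, which gives the density of the particle system with respect to independent particles.\\

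Less is known for L\'evy noise. Large deviations for systems with jumps were studied by Feng \cite{Feng}, when the interaction acts on the jump rates, and by L\'eonard \cite{Leonard}, under regularity assumptions on the coefficients. Tanaka's pathwise method, developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}, is insensitive to the nature of an additive noise but requires a Lipschitz drift. On the other hand, stable noise is known to regularize \eqref{MKV} far beyond the Lipschitz setting. Well-posedness was obtained by Frikha, Konakov and Menozzi \cite{FKM} for H\"older coefficients, and by Chaudru de Raynal, Jabir and Menozzi \cite{CJM} for singular kernels. Cavallazzi \cite{Cavallazzi} proved quantitative propagation of chaos for bounded H\"older drifts. To our knowledge, the validity of \eqref{guess} has remained open in this regime, even for a bounded H\"older kernel.\\

We prove \eqref{guess} for all measurable kernels dominated by a function of $x-y$ in $L^p+L^\infty$, with $p>d/(\alpha-1)$ (Theorem \ref{Thm_LDP}). There are two obstacles. Firstly, when $Z$ has no Gaussian part, the laws of $(Z_t)_t$ and $(Z_t+ct)_t$ are mutually singular for $c\neq0$ (see \cite[Section 33]{Sato}). The comparison with independent particles is thus lost. Secondly, the usual proof of the lower bound tilts the dynamics and uses uniqueness for the tilted limit equation. This works for well-behaved tilts. One then has to approximate an arbitrary $Q$ of finite rate by well-behaved laws, without increasing the rate. Truncating the density $dQ/dP^Q$ does not achieve this: it changes the marginals, hence the drift, and the truncated law may be singular with respect to its own reference law. Such a step cannot be taken for granted. For Kac's process, Heydecker \cite{Heydecker} showed that the predicted lower bound is false.\\

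Our main tool is a construction that solves this approximation problem (Theorem \ref{Thm_approx}). We fix a time grid of mesh $h$ and prescribe the joint law of the process at the grid points. Between two grid points, we insert the bridges of a linear SDE, whose drift is required to be the one generated by the resulting marginals. This is a fixed point problem. It is contractive, uniformly in the prescribed law, because the marginals are pinned at the grid points and errors cannot pass from one interval to the next. Let $e_k$ be the change of drift on the $k$-th interval. Superadditivity of the relative entropy shows that $\sum_k e_k^2$ is bounded independently of $h$. A parametrix estimate shows that the change costs at most $Ch^\kappa(\sum_k e_k^2)^{1/2}$ in entropy, for some $\kappa>0$, so that the cost vanishes with $h$.\\

The rest of the proof evaluates solutions of backward Kolmogorov equations along the particle system. This yields exponential martingales, as well as an exponential bound on the time that pairs of particles spend in small sets, uniformly in $N$.\\

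Section \ref{sec_results} contains the assumptions and the statements. The approximation theorem is proved in Section \ref{sec_approx}, and the exponential estimates in Section \ref{sec_exp}. Sections \ref{sec_upper} and \ref{sec_lower} deal with the upper and lower bounds. The facts that we need on linear SDEs with singular drift are proved in Appendix \ref{sec_app}.\\

\textbf{Notations}
\begin{enumerate}
\item[-] $\PP(E)$ is the space of probability measures on a Polish space $E$, with the weak topology.
\item[-] $\DD$ is the Skorokhod space of c\`adl\`ag paths $\omega:[0,T]\to\R^d$. For $Q\in\PP(\DD)$, $Q_t$ is the law of $\omega_t$. We say that $Q$ has a fixed jump at $t$ if $Q(\omega_t\neq\omega_{t^-})>0$. There are at most countably many such times.
\item[-] $\|\mu-\mu'\|_{\TV}$ is the total mass of $|\mu-\mu'|$. Pinsker's inequality reads $\|\mu-\mu'\|_{\TV}^2\leq2H(\mu\,|\,\mu')$.
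\item[-] $\mu_{\x}:=\frac1N\sum_i\delta_{x_i}$ for $\x\in(\R^d)^N$. We write $\P_{\x}$ and $\E_{\x}$ when \eqref{particles} starts from $\x$.
\item[-] $C^1_b$ is the space of bounded $C^1$ functions with bounded gradient, and $f_t:=f(t,\cdot)$.
\item[-] $C$ stands for a constant, independent of $N$, whose value may vary between occurrences.
\end{enumerate}

\section{Main results and comments}\label{sec_results}

\subsection{Assumptions and the associated linear SDEs}

\begin{Assumption}\label{A1}
There exist $\alpha\in(1,2)$ and $c_0>0$ such that, for all $t\in(0,T]$, $Z_t$ has a positive $C^1$ density $q_t$ satisfying
\begin{equation}\label{loggrad}
|\nabla q_t|\leq c_0\,t^{-\frac1\alpha}q_t.
\end{equation}
\end{Assumption}

This holds for the rotationally invariant $\alpha$-stable process, by the classical estimates on its density and its gradient (see \cite{BJ}). By taking products, it holds for the cylindrical $\alpha$-stable process. The inequality \eqref{loggrad} is preserved by convolution, so any independent L\'evy process can be added to these examples.

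\begin{Assumption}\label{A2}\
\begin{enumerate}
\item The map $b_0:[0,T]\times\R^d\times\PP(\R^d)\to\R^d$ is bounded and continuous, and $|b_0(t,x,\mu)-b_0(t,x,\mu')|\leq C\|\mu-\mu'\|_{\TV}$ for all $t,x,\mu,\mu'$.
\item The map $K:[0,T]\times\R^{2d}\to\R^d$ is Borel and $|K(t,x,y)|\leq k(x-y)$, where $k\in L^p(\R^d)+L^\infty(\R^d)$ for some finite $p>d/(\alpha-1)$.
\end{enumerate}
\end{Assumption}

Both assumptions are in force throughout the paper. The integral in \eqref{defb} is set equal to $0$ where it does not converge absolutely. We put
\[
\gamma:=\frac dp,\qquad\kappa:=1-\frac{1+\gamma}{\alpha}>0.
\]

We will use linear SDEs in $\R^n$, where $n$ is a multiple of $d$, driven by $n/d$ independent copies of $Z$. This noise satisfies Assumption \ref{A1} in $\R^n$. We keep the notations $Z$ and $q_t$ for it, and we set $S_tf(x):=\E f(x+Z_t)$. For a Borel function $f$ on $[0,T]\times\R^n$, let
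\[
\|f_t\|_\gamma:=\sup_{x\in\R^n,\ 0<r\leq1}\frac{r^\gamma}{(2r)^n}\int_{x+[-r,r]^n}|f_t(y)|\,dy,\qquad\|f\|_{[s,t]}:=\sup_{r\in[s,t]}\|f_r\|_\gamma,
\]
and
\[
\KK(f):=\sup_{s\in[0,T],\,x\in\R^n}\int_s^T(t-s)^{-\frac1\alpha}S_{t-s}|f_t|(x)\,dt.
\]
We denote by $\MM_n$ the space of scalar or vector-valued Borel functions $f$ such that $\|f\1_{\{|f|>M\}}\|_{[0,T]}\to0$ as $M\to\infty$.

H\"older's inequality gives $\|\cdot\|_\gamma\leq\|\cdot\|_{L^p}$ on $\R^d$, and $k\1_{\{k>M\}}\to0$ in $L^p$. It follows that $K\in\MM_{2d}$ and that the drift of \eqref{particles} belongs to $\MM_{dN}$. For the same reason, $b^\mu(t,x):=b(t,x,\mu_t)$ belongs to $\MM_d$ for any Borel flow $\mu=(\mu_t)_t$ of probability measures. Moreover, there exists $B>0$ such that for all $t\in[0,T]$ and $\mu,\mu'\in\PP(\R^d)$
\begin{equation}\label{bLip}
\|b(t,\cdot,\mu)\|_\gamma\leq B,\qquad\|b(t,\cdot,\mu)-b(t,\cdot,\mu')\|_\gamma\leq B\|\mu-\mu'\|_{\TV}.
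\end{equation}
For $Q\in\PP(\DD)$, we write $b^Q(t,x):=b(t,x,Q_t)$.

Given $a\in\MM_n$, a weak solution to
\begin{equation}\label{linear}
dX_t=a(t,X_t)\,dt+dZ_t
\end{equation}
is an adapted c\`adl\`ag process, on a filtered space for which $Z$ is a L\'evy process, such that $\int|a(t,X_t)|\,dt<\infty$ almost surely and \eqref{linear} holds.

\begin{Prop}[Linear SDEs]\label{Prop_linear}
Let $a\in\MM_n$. For every initial time and initial law, \eqref{linear} has a weak solution, which is unique in law. It is a Markov process with a transition density $p^a(s,x,t,y)$. If $a,c\in\MM_n$, then for all $s<t$ and $x,y\in\R^n$
\begin{gather}
C^{-1}q_{t-s}(y-x)\leq p^a(s,x,t,y)\leq Cq_{t-s}(y-x),\label{twosided}\\
\Big|\log\frac{p^a(s,x,t,y)}{p^c(s,x,t,y)}\Big|\leq C(t-s)^\kappa\|a-c\|_{[s,t]},\label{ratio}
\end{gather}
where $C$ depends on $a$ and $c$ only through a bound on $\|a\|_{[0,T]}$ and $\|c\|_{[0,T]}$.
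\end{Prop}

The proof is given in Appendix \ref{sec_app}. In particular, \eqref{particles} is weakly well-posed from every initial configuration. We denote by $P^a_\nu$ the law of the solution to \eqref{linear} with law $\nu$ at time $0$.

\subsection{The large deviation principle}

For $Q\in\PP(\DD)$, we define
\begin{equation}\label{rate}
I(Q):=H\big(Q\,\big|\,P^{b^Q}_{Q_0}\big)\in[0,\infty].
\end{equation}

\begin{Thm}[Large deviation principle]\label{Thm_LDP}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Suppose that the initial positions are independent of the noises, and that $(\mu^N_0)_N$ satisfies the large deviation principle in $\PP(\R^d)$, at speed $N$, with a good rate function $J$. Then $\mathcal I(Q):=J(Q_0)+I(Q)$ has compact level sets, and for every Borel set $A\subset\PP(\DD)$
\[
-\inf_{A^\circ}\mathcal I\leq\liminf_{N\to\infty}\frac1N\log\P(L^N\in A)\leq\limsup_{N\to\infty}\frac1N\log\P(L^N\in A)\leq-\inf_{\overline A}\mathcal I.
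\]
\end{Thm}

The proof is completed in Section \ref{sec_lower}. For i.i.d.\ initial positions with law $\nu$, Sanov's theorem and the chain rule for the entropy give $\mathcal I(Q)=H(Q\,|\,P^{b^Q}_\nu)$. The theorem also applies to arbitrary deterministic positions with $\mu^N_0\to\nu$. In that case $J$ vanishes at $\nu$ and is infinite elsewhere.

\begin{Cor}\label{Cor}
For every $\nu\in\PP(\R^d)$, the SDE \eqref{MKV} has a unique weak solution $Q^\nu$ with initial law $\nu$. In both of the preceding cases, for every neighborhood $O$ of $Q^\nu$, there exists $c>0$ such that $\P(L^N\notin O)\leq e^{-cN}$ for all large $N$.
\end{Cor}

\begin{Rq}
\begin{enumerate}
\item Assumption \ref{A2} covers all bounded measurable kernels, such as the rank-based kernel $\1_{\{y\leq x\}}$. It also covers the attractive and repulsive Riesz kernels $\pm(x-y)/|x-y|^{1+s}$ for $0\leq s<\alpha-1$. The values $s=\alpha-1$ and $p=d/(\alpha-1)$ are the critical ones for the scaling $(t,x)\mapsto(\lambda^\alpha t,\lambda x)$.
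\item For $\alpha=2$, our condition formally becomes $p>d$, which is the subcritical condition of the Brownian theory \cite{HHMT} for time-independent kernels.
\item The lower bound holds at every $Q$. No regularity of its marginals is required, and neither is uniqueness for the associated controlled equation.
\item We do not treat critical kernels, the case $\alpha\leq1$, or a noise coefficient depending on the measure.
\end{enumerate}
\end{Rq}

\subsection{Approximation of the laws of finite rate}

\begin{Def}
A law $Q\in\PP(\DD)$ is \emph{regular} if there exist $0=t_0<\dots<t_m=T$ and a bounded Borel function $\Phi$ on $(\R^d)^{m+1}$ such that
\[
dQ=e^{\Phi(\omega_{t_0},\dots,\omega_{t_m})}\,dP^{b^Q}_{Q_0}.
\]
\end{Def}

Note that the reference law in this definition is built from the marginals of $Q$ itself. We will write $\Phi(\omega)$ for $\Phi(\omega_{t_0},\dots,\omega_{t_m})$.

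\begin{Thm}[Approximation by regular laws]\label{Thm_approx}
There exist $h_*\in(0,1]$ and $C>0$ with the following property. Let $Q\in\PP(\DD)$ satisfy $I(Q)<\infty$, and let $h=T/m\leq h_*$ with $m$ an integer. Then there is a regular law $Q^h$ such that $Q^h_0=Q_0$,
\begin{equation}\label{approx_rate}
I(Q^h)\leq I(Q)+Ch^\kappa(1+I(Q)),
\end{equation}
and the laws of $(\omega_0,\omega_h,\dots,\omega_T)$ under $Q^h$ and $Q$ are at distance at most $h$ in total variation.
\end{Thm}

\section{Approximation by regular laws}\label{sec_approx}

In this section, we prove Theorem \ref{Thm_approx}. Set $\nu:=Q_0$, $a:=b^Q$, $P:=P^a_\nu$ and $t_k:=kh$. Let $\GG$ be the $\sigma$-field generated by $(\omega_{t_0},\dots,\omega_{t_m})$, and let $\pi^Q$ and $\pi^P$ be the laws of this vector under $Q$ and $P$. The decomposition of a path measure into a law of endpoints and a family of bridges is classical in the study of Schr\"odinger's problem, see \cite{LeonardSurvey}.\\

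\noindent\textbf{Step 1: Choice of the law on the grid.} Let $g:=d\pi^Q/d\pi^P$. For $M>1$, define
\[
g_M:=\Big(1-\frac1M\Big)(g\wedge M)+\lambda_M(x_0),\qquad\lambda_M(x_0):=1-\Big(1-\frac1M\Big)\E_{\pi^P}[g\wedge M\,|\,x_0].
\]
Since $\E_{\pi^P}[g\,|\,x_0]=1$, we have $\lambda_M\in[1/M,1]$, and $g_M\pi^P$ is a probability measure with first marginal $\nu$. Moreover, $g_M\to g$ almost surely and $g_M\leq g+1$. Recall also that $H(\pi^Q\,|\,\pi^P)\leq I(Q)$. By dominated convergence, we can fix $M$ such that $\pi:=g_M\pi^P$ satisfies
\begin{equation}\label{pi}
\|\pi-\pi^Q\|_{\TV}\leq h,\qquad H(\pi\,|\,\pi^P)\leq I(Q)+h^\kappa.
\end{equation}
The function $\Phi_0:=\log g_M$ is bounded.\\

\noindent\textbf{Step 2: The fixed point problem for the bridges.} For $c\in\MM_d$ with $\|c\|_{[0,T]}\leq B$, we set
\[
\ell^c_k(x,y):=\log\frac{p^a(t_k,x,t_{k+1},y)}{p^c(t_k,x,t_{k+1},y)},\qquad d\Gamma(c):=\exp\Big(\Phi_0(\omega)+\sum_{k=0}^{m-1}\ell^c_k(\omega_{t_k},\omega_{t_{k+1}})\Big)\,dP^c_\nu.
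\]
Whatever $c$ is, $\Gamma(c)$ is a probability measure whose law on the grid is $\pi$. For $t\in(t_k,t_{k+1})$, its marginal $\Gamma(c)_t$ has the density
\[
z\longmapsto\int\frac{p^c(t_k,x_k,t,z)\,p^c(t,z,t_{k+1},x_{k+1})}{p^c(t_k,x_k,t_{k+1},x_{k+1})}\,d\pi(x_0,\dots,x_m).
\]
We apply \eqref{ratio} to each of the three factors. For all $t\in[t_k,t_{k+1}]$, this gives
\begin{equation}\label{contraction}
\|\Gamma(c)_t-\Gamma(c')_t\|_{\TV}\leq C_*h^\kappa\|c-c'\|_{[t_k,t_{k+1}]},
\end{equation}
where $C_*$ depends neither on $h$ nor on $\pi$. Choose $h_*\leq1$ such that $BC_*h_*^\kappa\leq\frac12$. By \eqref{bLip}, the map $\mu\mapsto(\Gamma(b^\mu)_t)_t$ is a contraction on the space of Borel flows, which is complete for the metric $\sup_t\|\mu_t-\mu_t'\|_{\TV}$.

Let $\mu$ be its fixed point, $c:=b^\mu$ and $Q^h:=\Gamma(c)$. Then $c=b^{Q^h}$. The functions $\ell_k:=\ell_k^c$ are bounded by \eqref{ratio}, so $Q^h$ is regular, and
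\begin{equation}\label{IQh}
I(Q^h)=H(\pi\,|\,\pi^P)+\sum_{k=0}^{m-1}\int\ell_k(x_k,x_{k+1})\,d\pi.
\end{equation}
In view of \eqref{pi}, it only remains to estimate the last sum.\\

\noindent\textbf{Step 3: Distance between the two drifts.} Let $d\overline Q:=g(\omega_{t_0},\dots,\omega_{t_m})\,dP$. This law agrees with $Q$ on $\GG$ and has the same conditional law as $P$ given $\GG$. Hence
\[
H(Q\,|\,\overline Q)=I(Q)-H(\pi^Q\,|\,\pi^P)\leq I(Q).
\]
Pick any $s_k\in[t_k,t_{k+1}]$ for each $k$. By the Markov property, the variables $\omega_{s_0},\dots,\omega_{s_{m-1}}$ are conditionally independent given $\GG$ under $\overline Q$. The relative entropy with respect to a product measure is superadditive, and it is jointly convex. Therefore
\[
I(Q)\geq\sum_k\E_QH\big(Q(\omega_{s_k}\in\cdot\,|\,\GG)\,\big|\,\overline Q(\omega_{s_k}\in\cdot\,|\,\GG)\big)\geq\sum_kH(Q_{s_k}\,|\,\overline Q_{s_k}).
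\]
We use Pinsker's inequality and optimize over each $s_k$ to obtain
\begin{equation}\label{rk}
\sum_kr_k^2\leq2I(Q),\qquad\text{where}\quad r_k:=\sup_{t\in[t_k,t_{k+1}]}\|Q_t-\overline Q_t\|_{\TV}.
\end{equation}
Let $e_k:=\|c-a\|_{[t_k,t_{k+1}]}\leq2B$. Since $\|\Gamma(a)-\overline Q\|_{\TV}=\|\pi-\pi^Q\|_{\TV}\leq h$, the bounds \eqref{bLip} and \eqref{contraction} yield
\[
e_k\leq B\sup_{t\in[t_k,t_{k+1}]}\|\Gamma(c)_t-Q_t\|_{\TV}\leq\frac12e_k+B(h+r_k).
\]
Together with \eqref{rk}, this proves that
\begin{equation}\label{ek}
\sum_ke_k^2\leq C(1+I(Q)).
\end{equation}

\noindent\textbf{Step 4: Entropic cost of the change of drift.} By \eqref{ratio}, we have $|\ell_k|\leq\eta_k:=Ch^\kappa e_k$, and the $\eta_k$ are uniformly bounded. Write $p_k(dy):=p^a(t_k,x_k,t_{k+1},y)\,dy$. Since $\int e^{-\ell_k(x_k,y)}p_k(dy)=1$,
\[
\int\ell_k\,dp_k=\int\big(e^{-\ell_k}-1+\ell_k\big)\,dp_k\leq C\eta_k^2.
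\]
Let $\pi_k$ be the conditional law of $x_{k+1}$ given $(x_0,\dots,x_k)$ under $\pi$, and let $H_k:=\E_\pi H(\pi_k\,|\,p_k)$. The chain rule gives $\sum_kH_k=H(\pi\,|\,\pi^P)$. By the inequalities of Pinsker and Jensen,
\[
\int\ell_k\,d\pi\leq C\eta_k^2+\eta_k\,\E_\pi\|\pi_k-p_k\|_{\TV}\leq C\eta_k^2+\eta_k\sqrt{2H_k}.
\]
We sum over $k$ and use the Cauchy--Schwarz inequality, \eqref{pi} and \eqref{ek}. The sum in \eqref{IQh} is then at most $Ch^\kappa(1+I(Q))$. This proves \eqref{approx_rate}, and Theorem \ref{Thm_approx} follows.\qed

\section{Exponential estimates for the particle system}\label{sec_exp}

\subsection{Exponential martingales}

Fix $a\in\MM_n$, a grid $0=t_0<\dots<t_m=T$ and $\Phi\in C^1_b((\R^n)^{m+1})$. We solve the backward Kolmogorov equation with drift $a$ and terminal condition $e^\Phi$, one interval after another. Namely, we start from $\varphi_m:=e^\Phi$ and set, for $t\in[t_k,t_{k+1})$,
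\begin{align*}
u_k(x_0,\dots,x_k;t,x)&:=\int p^a(t,x,t_{k+1},y)\,\varphi_{k+1}(x_0,\dots,x_k,y)\,dy,\\
\varphi_k(x_0,\dots,x_k)&:=u_k(x_0,\dots,x_k;t_k,x_k).
\end{align*}
For a path $\omega$ and $t\in[t_k,t_{k+1})$, we define
\[
U_t(\omega):=u_k(\omega_{t_0},\dots,\omega_{t_k};t,\omega_t),\qquad v_t(\omega):=\nabla_x\log u_k(\omega_{t_0},\dots,\omega_{t_k};t,\omega_t),
\]
and $U_T:=e^\Phi$. Note that $|\log U_t|\leq\|\Phi\|_\infty$. By Lemma \ref{Lem_backward}, each $\varphi_k$ belongs to $C^1_b$, $v$ is bounded, and $v_t$ is a continuous function of $(\omega_{t_0},\dots,\omega_{t_k},\omega_t)$. The same lemma gives a second bound, which does not involve $\nabla\Phi$:
\begin{equation}\label{vbound}
|v_t|\leq Ce^{2\|\Phi\|_\infty}\theta(t),\qquad\text{where }\theta(t):=(t_{k+1}-t)^{-\frac1\alpha}\text{ for }t\in[t_k,t_{k+1}).
\end{equation}

We will use Khasminskii's lemma in the following form. If $X$ is a Markov process, $g\geq0$ and $\sup_{s,x}\E_{s,x}\int_s^Tg(t,X_t)\,dt\leq\lambda<1$, then $\E\exp\int_0^Tg(t,X_t)\,dt\leq(1-\lambda)^{-1}$.

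\begin{Lem}\label{Lem_mart}
For all $c\in\MM_n$ and $\nu\in\PP(\R^n)$, the process
\[
M^c_t:=\frac{U_t}{U_0}\,e^{-D_t},\qquad D_t:=\int_0^t(c-a)(s,\omega_s)\cdot v_s\,ds,
\]
is a martingale under $P^c_\nu$.
\end{Lem}

\begin{proof}
On $[t_k,t_{k+1}]$, we condition on the path up to time $t_k$. By \eqref{mild}, Lemma \ref{Lem_ito} applies to $u_k$ with $f=a\cdot\nabla_xu_k$. It follows that $U_t-\int_0^tU_s\,dD_s$ is a martingale. By the product rule, $M^c$ is a local martingale. It is dominated by $C\exp(C\int_0^T|c-a|(s,\omega_s)\,ds)$. This variable is integrable, by \eqref{twosided}, \eqref{morrey} and Khasminskii's lemma applied on short time intervals.
\end{proof}

Now take $n=d$, and let $\beta^i_t$ be the drift of the $i$-th particle in \eqref{particles}. We define
\begin{equation}\label{PsiN}
\Psi_N:=\frac1N\sum_{i=1}^N\Big[\Phi(X^i)-\log U_0(X^i)-\int_0^T\big(\beta^i_t-a(t,X^i_t)\big)\cdot v_t(X^i)\,dt\Big].
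\end{equation}
We apply Lemma \ref{Lem_mart} in dimension $dN$, with the function $\sum_i\Phi(\omega^i)$ and the reference drift $(a(t,x_i))_i$. This drift produces independent particles, so the corresponding backward solution is a product. We obtain, for every $\x\in(\R^d)^N$,
\begin{equation}\label{meanone}
\E_{\x}\,e^{N\Psi_N}=1.
\end{equation}

\subsection{Occupation times of pairs}

For a Borel function $V\geq0$ on $[0,T]\times\R^{2d}$, we set
\[
A_N(V):=\frac1N\sum_{i\neq j}\int_0^TV(t,X^i_t,X^j_t)\,dt.
\]

\begin{Prop}\label{Prop_exp}
There exist $c_1,C>0$ such that for all $N\geq2$, $\x\in(\R^d)^N$, $\eps>0$ and $V\geq0$ with $\KK(V)\leq\eps$,
\begin{equation}\label{expest}
\E_{\x}\exp\Big(\frac{c_1}{\eps}A_N(V)\Big)\leq e^{CN}.
\end{equation}
\end{Prop}

\begin{proof}
Let $\delta>0$ be a small constant, to be fixed below. By homogeneity and monotone convergence, it suffices to prove that $\E_{\x}\exp(\frac12A_N(V))\leq e^{CN}$ when $V$ is bounded and $\KK(V)\leq\delta$. By \eqref{kato}, we can split $[0,T]$ into finitely many intervals $[s,t]$, independent of $N$ and $V$, such that $\KK(K\1_{[s,t]})\leq\delta$. By the Markov property, it is enough to prove the bound for $V\1_{[s,t]}$, uniformly in the configuration at time $s$.

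Let $W:=(V+|K|)\1_{[s,t]}$ and, for $r\in[s,t]$ and $z\in\R^{2d}$,
\[
w(r,z):=\E\exp\int_r^tW(r',z+Z_{r'-r})\,dr'.
\]
If $\delta$ is small, Khasminskii's lemma gives $1\leq w\leq2$. Moreover, $w_r=1+\int_r^tS_{r'-r}(W_{r'}w_{r'})\,dr'$, so that $|\nabla w|\leq C\delta$ by \eqref{loggrad}. We fix $\delta$ so that, in addition, $|\nabla w|\leq\frac12$.

Let $\sigma$ be a set of $\lfloor N/2\rfloor$ disjoint ordered pairs of labels. Put
\[
w_\sigma(r,\x):=\prod_{(i,j)\in\sigma}w(r,x_i,x_j),\qquad W_\sigma(r,\x):=\sum_{(i,j)\in\sigma}W(r,x_i,x_j).
\]
Since the noises are independent, $w_\sigma$ solves the same integral equation as $w$, in dimension $dN$ and with $W_\sigma$ in place of $W$. Write $\bm X:=(X^1,\dots,X^N)$. By Lemma \ref{Lem_ito} and the product rule,
\[
w_\sigma(r,\bm X_r)\exp\int_s^r\Big[W_\sigma-\sum_i\beta^i_{r'}\cdot\nabla_{x_i}\log w_\sigma\Big](r',\bm X_{r'})\,dr'
\]
is a positive local martingale. As $1\leq w_\sigma\leq2^N$ and $|\nabla_{x_i}\log w_\sigma|\leq\frac12$, we deduce that
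\[
\E\exp\Big(\int_s^tW_\sigma(r,\bm X_r)\,dr-\frac12\sum_i\int_s^t|\beta^i_r|\,dr\Big)\leq2^N.
\]
We now average over $\sigma$, as in Hoeffding's treatment of $U$-statistics \cite{Hoeffding}. A given ordered pair belongs to a uniformly chosen $\sigma$ with probability $\lfloor N/2\rfloor/(N(N-1))\geq1/(2N)$. Jensen's inequality thus gives
\[
\E\exp\Big(\frac12A_N(W)-\frac12\sum_i\int_s^t|\beta^i_r|\,dr\Big)\leq2^N.
\]
Finally, $\sum_i\int_s^t|\beta^i_r|\,dr\leq NT\|b_0\|_\infty+A_N(|K|\1_{[s,t]})$. The terms involving $K$ cancel, and the result follows.
\end{proof}

\subsection{Exponential tightness}

\begin{Prop}\label{Prop_tight}
For every compact set $\CC_0\subset\PP(\R^d)$ and every $\ell>0$, there exists a compact set $\CC\subset\PP(\DD)$ such that
\[
\limsup_{N\to\infty}\frac1N\log\sup_{\x:\,\mu_{\x}\in\CC_0}\P_{\x}(L^N\notin\CC)\leq-\ell.
\]
\end{Prop}

\begin{proof}
We equip $\DD$ with the usual complete Skorokhod metric, which is bounded by the uniform distance, and $\PP(\DD)$ with the associated bounded Lipschitz metric, which is complete. Empirical measures of i.i.d.\ variables are exponentially tight \cite[Lemma 6.2.6]{DZ}. Hence there is a compact set $\CC_Z$ which contains $\frac1N\sum_i\delta_{Z^i}$ with probability at least $1-e^{-\ell N}$, for large $N$.

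For $M>0$, consider the laws of all sums $\xi+Y+\zeta$ such that the law of $\xi$ is in $\CC_0$, that of $\zeta$ is in $\CC_Z$, and $Y$ is an $(M+\|b_0\|_\infty)$-Lipschitz path starting from $0$. They form a set $\CC_M$ which is tight, because addition is continuous from $\R^d\times C([0,T];\R^d)\times\DD$ to $\DD$. By \eqref{particles}, the distance from $L^N$ to $\CC_M$ is at most $A_N(|K|\1_{\{|K|>M\}})/N$ whenever $\frac1N\sum_i\delta_{Z^i}\in\CC_Z$.

By \eqref{expest} and \eqref{kato}, for each $j\geq1$ there is $M_j$ such that this quantity exceeds $1/j$ with probability at most $e^{-(\ell+j)N}$. Let $\CC$ be the intersection over $j$ of the closed $1/j$-neighborhoods of the sets $\CC_{M_j}$. It is closed and totally bounded, hence compact, and it has the required property.
\end{proof}

\section{Large deviation upper bound}\label{sec_upper}

Until Subsection \ref{sec_concl}, we fix an infinite set $\NN$ of integers and deterministic configurations $(\x^N)_{N\in\NN}$ such that $\mu_{\x^N}\to\nu$. We write $\P$ for $\P_{\x^N}$, and all limits in $N$ are taken along $\NN$. We introduce the local rate
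\[
\Lambda(Q):=-\inf_{O}\ \limsup_N\frac1N\log\P(L^N\in O),
\]
where $O$ runs over the open neighborhoods of $Q$. This function is lower semicontinuous, and it is infinite unless $Q_0=\nu$. By Proposition \ref{Prop_tight}, its level sets are compact. Our goal is to prove that $\Lambda(Q)=I(Q)$ whenever $Q_0=\nu$.

Given $a$, a grid and $\Phi$ as in Section \ref{sec_exp}, the mean-field counterpart of \eqref{PsiN} is
\begin{equation}\label{Psi}
\Psi(Q):=\int\log M^{b^Q}_T\,dQ=\int\Big[\Phi-\log U_0-\int_0^T(b^Q-a)(t,\omega_t)\cdot v_t\,dt\Big]dQ.
\end{equation}
This functional is not continuous in general. The next lemma is a substitute for continuity.

\begin{Lem}\label{Lem_local}
Assume that $\Lambda(Q)<\infty$ and that $Q$ has no fixed jump at $t_1,\dots,t_{m-1}$. Then the integral \eqref{Psi} converges absolutely. For all $\delta,\ell>0$, there exists an open neighborhood $O$ of $Q$ such that
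\[
\limsup_N\frac1N\log\P\big(L^N\in O,\ |\Psi_N-\Psi(Q)|>\delta\big)\leq-\ell.
\]
Moreover, independently of $Q$, we have $\E e^{2N\Psi_N}\leq e^{CN}$ for a constant $C$ depending on $a$ and $\Phi$.
\end{Lem}

\begin{proof}
For a Borel function $V\geq0$, let $F_V(Q):=\int_0^T\iint V(t,x,y)\,dQ_t(x)\,dQ_t(y)\,dt$. If $V$ is bounded and continuous, then $F_V$ is continuous on $\PP(\DD)$ and $A_N(V)\geq NF_V(L^N)-T\|V\|_\infty$. We apply \eqref{expest} and Markov's inequality on the neighborhoods $\{F_V>F_V(Q)-\delta'\}$ of $Q$, and let $\delta'\to0$. This gives
\begin{equation}\label{FV}
F_V(Q)\leq C(1+\Lambda(Q))\,\KK(V).
\end{equation}
By Lemma \ref{Lem_norms} (4), this inequality holds for all Borel $V\geq0$. Taking $V=|K(t,x,y)|+|a(t,x)|$ shows that \eqref{Psi} converges absolutely.

By Lemma \ref{Lem_norms} (3), there are bounded continuous functions $K^\eps$ and $a^\eps$ such that
\[
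V^\eps(t,x,y):=|K-K^\eps|(t,x,y)+|a-a^\eps|(t,x)\qquad\text{satisfies}\qquad\KK(V^\eps)\leq\eps.
\]
Define $\Psi^\eps$ by replacing $K$ and $a$ with $K^\eps$ and $a^\eps$ in the factor $b^Q-a$ of \eqref{Psi}, leaving $U_0$ and $v$ unchanged. This functional is bounded on $\PP(\DD)$.

It is also continuous at $Q$. Indeed, if $Q^j\to Q$, we can realize these laws by paths $\omega^j\to\omega$ almost surely. Then $\omega^j_t\to\omega_t$ almost surely and $Q^j_t\to Q_t$, for all $t$ outside a countable set which does not meet the grid. Dominated convergence gives $\Psi^\eps(Q^j)\to\Psi^\eps(Q)$.

Finally, we have
\begin{gather*}
|\Psi(Q)-\Psi^\eps(Q)|\leq\|v\|_\infty F_{V^\eps}(Q),\\
|\Psi_N-\Psi^\eps(L^N)|\leq\frac{\|v\|_\infty}{N}\big(2A_N(V^\eps)+T\|K^\eps\|_\infty\big).
\end{gather*}
The two remaining assertions follow from \eqref{FV} and \eqref{expest}, by choosing first $\eps$ and then $O$ small enough.
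\end{proof}

\begin{Prop}\label{Prop_upper}
For all $Q\in\PP(\DD)$, we have $\Lambda(Q)\geq I(Q)$.
\end{Prop}

\begin{proof}
We may assume that $\Lambda(Q)<\infty$, so that $Q_0=\nu$. Take $a:=b^Q$, a grid whose interior points are not fixed jumps of $Q$, and $\Phi\in C^1_b$. By \eqref{meanone},
\[
\P(\Psi_N\geq\Psi(Q)-\delta)\leq e^{-N(\Psi(Q)-\delta)}.
\]
Lemma \ref{Lem_local} then gives $\Lambda(Q)\geq\Psi(Q)$. With our choice of $a$, Jensen's inequality yields
\[
\Psi(Q)=\int\Phi\,dQ-\int\log\varphi_0\,d\nu\geq\int\Phi\,dQ-\log\int e^\Phi\,dP^a_\nu.
\]
By the Donsker--Varadhan formula, the supremum of the right-hand side over $\Phi$ is the relative entropy of the laws on the grid. Along increasing grids with dense union, the corresponding $\sigma$-fields generate the Borel $\sigma$-field of $\DD$. These entropies thus converge to $H(Q\,|\,P^a_\nu)=I(Q)$.
\end{proof}

We record a consequence which will be used twice.

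\begin{Lem}\label{Lem_lsc}
Suppose that the finite-dimensional distributions of $Q^j$ at the dyadic times $k2^{-l}T$ converge to those of $Q$. Then $\Lambda(Q)\leq\liminf_j\Lambda(Q^j)$.
\end{Lem}

\begin{proof}
Assume that the right-hand side is finite. The level sets of $\Lambda$ are compact, so a subsequence converges to some $Q^*$ with $\Lambda(Q^*)\leq\liminf_j\Lambda(Q^j)$. By Proposition \ref{Prop_upper}, $Q^*$ is absolutely continuous with respect to the law of a solution to \eqref{linear}. Hence it has no fixed jump. Its finite-dimensional distributions at dyadic times are therefore those of $Q$, and $Q^*=Q$.
\end{proof}

\section{Large deviation lower bound}\label{sec_lower}

\subsection{Limit points of the tilted particle system}

\begin{Lem}\label{Lem_tilt}
Let $a\in\MM_d$, and fix a grid and $\Phi\in C^1_b$. There exists $Q\in\PP(\DD)$ such that
\begin{equation}\label{tilted}
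\Lambda(Q)\leq\Psi(Q)<\infty\qquad\text{and}\qquad dQ=M_T^{b^Q}\,dP^{b^Q}_\nu.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{meanone}, $dR_N:=e^{N\Psi_N}\,d\P$ is a probability measure. By the Cauchy--Schwarz inequality and Lemma \ref{Lem_local}, every event $E$ satisfies
\begin{equation}\label{CS}
R_N(E)^2\leq e^{CN}\,\P(E).
\end{equation}
Thus Proposition \ref{Prop_tight} shows that the laws of $L^N$ under $R_N$ are tight. We extract a convergent subsequence and choose $Q$ in the support of the limit. Along this subsequence, $\liminf R_N(L^N\in O)>0$ for every open neighborhood $O$ of $Q$. By \eqref{CS}, we get $\Lambda(Q)<\infty$. Hence $Q_0=\nu$, $I(Q)<\infty$, and $Q$ has no fixed jump.

Let $\delta>0$. By Lemma \ref{Lem_local} and \eqref{CS}, for all small enough $O$, the quantity
\[
R_N\big(L^N\in O,\ \Psi_N\leq\Psi(Q)+\delta\big)
\]
stays bounded away from $0$ along the subsequence. It is at most $e^{N(\Psi(Q)+\delta)}\,\P(L^N\in O)$. Therefore $\Lambda(Q)\leq\Psi(Q)$.

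By Lemma \ref{Lem_mart}, $M_T^{b^Q}P^{b^Q}_\nu$ is a probability measure. The entropy of $Q$ relative to it equals $I(Q)-\Psi(Q)$, which is nonpositive by Proposition \ref{Prop_upper}. The two measures thus coincide.
\end{proof}

\subsection{Lower bound at regular laws}

\begin{Prop}\label{Prop_regular}
If $Q$ is regular and $Q_0=\nu$, then $\Lambda(Q)\leq I(Q)$.
\end{Prop}

\begin{proof}
Let $a:=b^Q$ and write $dQ=e^\Phi\,dP^a_\nu$, where $\Phi$ is a bounded Borel function on a grid. Choose $\Phi_j\in C^1_b$ on the same grid, such that $\|\Phi_j\|_\infty\leq\|\Phi\|_\infty$ and $\Phi_j\to\Phi$ in $L^1(P^a_\nu)$.

Let $U^j$, $v^j$ and $\Psi^j$ be associated with $(a,\Phi_j)$, and let $Q^j$ be given by Lemma \ref{Lem_tilt}. We put
\[
c_j:=b^{Q^j},\qquad D^j_t:=\int_0^t(c_j-a)(s,\omega_s)\cdot v^j_s\,ds,\qquad e_j(t):=\|c_j-a\|_{[0,t]}\leq2B.
\]
Note that $e_j(0)=0$. We also introduce $d\widetilde Q^j:=(U^j_T/U^j_0)\,dP^a_\nu$. Since $Q_0=\nu$, we have $U^j_0\to1$ in $L^1(P^a_\nu)$, and hence $\eps_j:=\|\widetilde Q^j-Q\|_{\TV}\to0$. In this proof, constants may depend on the grid and on $\|\Phi\|_\infty$, but not on $j$.\\

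\noindent\textbf{Step 1: Convergence of the drifts.} Let $f$ be a Borel function of $\omega_t$ with values in $[0,1]$. By \eqref{tilted} and Lemma \ref{Lem_mart},
\begin{equation}\label{difference}
\int f\,d(\widetilde Q^j-Q^j)=\int f\,\frac{U^j_t}{U^j_0}\,d(P^a_\nu-P^{c_j}_\nu)+\int f\,\frac{U^j_t}{U^j_0}\big(1-e^{-D^j_t}\big)\,dP^{c_j}_\nu.
\end{equation}
Fix $s\leq t$. The first integrand is bounded, and it depends only on $\omega_t$ and on the values of $\omega$ at the grid points before $t$. We add $s$ to this list of times and apply \eqref{ratio} between consecutive times. The first term is then at most $C(e_j(s)+(t-s)^\kappa e_j(t))$.

For the second term, we use $1-e^{-D}\leq|D|$ together with \eqref{vbound}, \eqref{twosided} and \eqref{morrey}. It is at most
\[
C\int_0^tr^{-\frac\gamma\alpha}\,\theta(r)\,e_j(r)\,dr,
\]
and the weight $r^{-\gamma/\alpha}\theta(r)$ is integrable on $[0,T]$.

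Taking the supremum over $f$ bounds $\frac12\|\widetilde Q^j_t-Q^j_t\|_{\TV}$. By \eqref{bLip}, we obtain for all $s\leq t$
\[
e_j(t)\leq Ce_j(s)+\varpi(t-s)\,e_j(t)+B\eps_j,
\]
where $\varpi$ does not depend on $j$ and tends to $0$ at $0$. Iterating over intervals on which $\varpi\leq\frac12$, we get $e_j(T)\leq C\eps_j\to0$.

We now use \eqref{difference} with $t=T$ and with $f$ depending on any fixed finite set of times. The same bounds show that all finite-dimensional distributions of $Q^j$ converge to those of $Q$ in total variation.\\

\noindent\textbf{Step 2: Convergence of the costs.} We have
\[
\Psi^j(Q^j)=\int(\Phi_j-\log U^j_0)\,dQ^j-\int D^j_T\,dQ^j.
\]
The first integrand depends only on the grid values, is uniformly bounded, and converges to $\Phi$ in $Q$-probability. By Step 1, the first integral tends to $\int\Phi\,dQ=I(Q)$.

Since $1+\gamma<\alpha$, we have $\sup_s\int_s^T(t-s)^{-\gamma/\alpha}\theta(t)\,dt<\infty$. Hence, for the SDE with drift $c_j$,
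\[
\sup_{s,x}\E_{s,x}\int_s^T\theta(t)\,|c_j-a|(t,X_t)\,dt\leq Ce_j(T)\longrightarrow0.
\]
By \eqref{vbound} and Khasminskii's lemma,
\[
\int|D^j_T|\,dQ^j\leq C\int\big(e^{2|D^j_T|}-1\big)\,dP^{c_j}_\nu\longrightarrow0.
\]
Therefore $\Lambda(Q^j)\leq\Psi^j(Q^j)\to I(Q)$, and Lemma \ref{Lem_lsc} ends the proof.
\end{proof}

Let now $Q$ be any law with $Q_0=\nu$ and $I(Q)<\infty$. We apply Theorem \ref{Thm_approx} with $h=2^{-l}T$. Lemma \ref{Lem_lsc} and Proposition \ref{Prop_regular} give
\[
\Lambda(Q)\leq\liminf_{l\to\infty}\Lambda(Q^h)\leq\liminf_{l\to\infty}I(Q^h)\leq I(Q).
\]
Together with Proposition \ref{Prop_upper}, this proves that
\begin{equation}\label{identity}
\Lambda(Q)=I(Q)\qquad\text{whenever }Q_0=\nu,
\end{equation}
for every choice of $\NN$ and of configurations with $\mu_{\x^N}\to\nu$.

\subsection{Conclusion of the proofs}\label{sec_concl}

\begin{proof}[Proof of Theorem \ref{Thm_LDP}]
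Fix $Q\in\PP(\DD)$. We first make \eqref{identity} uniform with respect to the initial configuration.

Suppose that $I(Q)<\infty$, and let $O$ be an open neighborhood of $Q$ and $\delta>0$. There is a neighborhood $O_0$ of $Q_0$ such that, for all large $N$,
\[
\P_{\x}(L^N\in O)\geq e^{-N(I(Q)+\delta)}\qquad\text{whenever }\mu_{\x}\in O_0.
\]
Indeed, otherwise the reverse inequality would hold along a sequence with $\mu_{\x^N}\to Q_0$. This would give $\Lambda(Q)\geq I(Q)+\delta$, contradicting \eqref{identity}.

Next, let $\ell<I(Q)$, where $I(Q)$ may be infinite. There is a neighborhood $O$ of $Q$ such that, for all large $N$,
\[
\sup_{\x}\P_{\x}(L^N\in O)\leq e^{-N\ell}.
\]
Indeed, otherwise we could find $N_j\uparrow\infty$ and $\x^{N_j}$ such that $L^{N_j}$ lies within $1/j$ of $Q$ with probability larger than $e^{-N_j\ell}$. This forces $\mu_{\x^{N_j}}\to Q_0$ and $\Lambda(Q)\leq\ell$, again contradicting \eqref{identity}.

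We integrate these two bounds with respect to the initial positions. Using the large deviation principle for $\mu^N_0$, the lower semicontinuity of $J$ and the continuity of $Q\mapsto Q_0$, we find
\[
\inf_{O}\liminf_N\frac1N\log\P(L^N\in O)=\inf_{O}\limsup_N\frac1N\log\P(L^N\in O)=-\mathcal I(Q),
\]
where $O$ runs over the open neighborhoods of $Q$. By \cite[Theorem 4.1.11]{DZ}, the weak large deviation principle holds with rate function $\mathcal I$.

On a Polish space, a sequence satisfying the large deviation principle with a good rate function is exponentially tight \cite[Exercise 4.1.10]{DZ}. This applies to $(\mu^N_0)_N$, so $(L^N)_N$ is exponentially tight by Proposition \ref{Prop_tight}. The full principle and the compactness of the level sets follow from \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In both cases, the zeros of $\mathcal I$ are exactly the laws of the weak solutions to \eqref{MKV} starting from $\nu$. There is at least one zero, since $\mathcal I$ has infimum $0$ and compact level sets.

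Let $Q$ and $Q'$ be two zeros, and set $e(t):=\sup_{r\leq t}\|Q_r-Q'_r\|_{\TV}$. If $e(s)=0$, then \eqref{ratio} and \eqref{bLip} give $e(t)\leq C(t-s)^\kappa e(t)$ for $t\geq s$. Hence $e(T)=0$, so that $b^Q=b^{Q'}$ and $Q=Q'$.

The rate function thus has a positive infimum outside any open neighborhood of its unique zero. The upper bound of Theorem \ref{Thm_LDP} concludes the proof.
\end{proof}

\appendix
\section{Linear SDEs with singular drift and parametrix expansion}\label{sec_app}

This appendix proves Proposition \ref{Prop_linear} and the auxiliary lemmas used above. The methods are known. For the rotationally invariant process, the perturbation series is that of Bogdan and Jakubowski \cite{BJ} and of Jakubowski and Szczypkowski \cite{JS}. Krylov estimates and weak uniqueness were obtained by Zhang \cite{Zhang} and by Chen and Wang \cite{CW}. The comparison of two parametrix expansions was used for McKean--Vlasov SDEs in \cite{FKM} and \cite[Section 3]{Cavallazzi}. We give proofs based on \eqref{loggrad} alone, because we need them for products of noises. Constants may depend on the dimension $n$.

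\begin{Lem}\label{Lem_norms}\
\begin{enumerate}
\item For all $s,t\in(0,T]$, all $x,y\in\R^n$ and every Borel function $f$ on $\R^n$,
\begin{gather}
S_t|f|\leq Ct^{-\frac\gamma\alpha}\|f\|_\gamma,\qquad|\nabla S_tf|\leq Ct^{\kappa-1}\|f\|_\gamma,\label{morrey}\\
\int q_s(z-x)\,|f(z)|\,q_t(y-z)\,dz\leq C(s\wedge t)^{-\frac\gamma\alpha}\|f\|_\gamma\,q_{s+t}(y-x).\label{bridge}
\end{gather}
\item There exists a finite exponent $p_1$ such that, for every Borel function $f$ on $[0,T]\times\R^n$,
\begin{equation}\label{kato}
\KK(f\1_{[s,t]})\leq C(t-s)^\kappa\|f\|_{[s,t]},\qquad\KK(f)\leq C\|f\|_{L^{p_1}([0,T]\times\R^n)}.
\end{equation}
\item For $f\in\MM_n$ and $\eps>0$, there is a bounded continuous function $f^\eps$ such that $\KK(f-f^\eps)\leq\eps$.
\item Let $\lambda$ be a finite measure on $[s,t]\times\R^n$. If $\int g\,d\lambda\leq A\,\KK(g\1_{[s,t]})$ for all bounded continuous $g\geq0$, then the same inequality holds for all Borel $g\geq0$.
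\end{enumerate}
\end{Lem}

\begin{proof}
Let $\rho$ be a probability density with $|\nabla\log\rho|\leq Ct^{-1/\alpha}$, and put $r:=(t/T)^{1/\alpha}$. Then
\begin{equation}\label{average}
\rho(z)\leq\frac{C}{(2r)^n}\int_{z+[-r,r]^n}\rho.
\end{equation}
By Fubini's theorem, $\int|f|\rho\leq Cr^{-\gamma}\|f\|_\gamma$. We apply this to the densities $q_t(\cdot-x)$ and $q_s(\cdot-x)q_t(y-\cdot)/q_{s+t}(y-x)$. Since $|\nabla S_tf|\leq Ct^{-1/\alpha}S_t|f|$ by \eqref{loggrad}, this proves (1).

The first bound in \eqref{kato} follows from \eqref{morrey}. By \eqref{average}, $\|q_t\|_\infty\leq Ct^{-n/\alpha}$, so that $S_t|f|\leq Ct^{-n/(\alpha p_1)}\|f\|_{L^{p_1}}$. H\"older's inequality in time gives the second bound when $p_1$ is large.

If $f$ is bounded, the theorems of Lusin and Tietze provide uniformly bounded continuous functions $f^j$ such that the Lebesgue measure of $\{f^j\neq f\}$ tends to $0$. They can be taken nonnegative if $f$ is. By \eqref{kato}, $\KK(f^j-f)\to0$. A general $f\in\MM_n$ is first truncated, and (3) follows.

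In (4), the hypothesis and \eqref{kato} imply that $\lambda(F)\leq C|F|^{1/p_1}$ for compact sets $F$. Thus $\lambda$ is absolutely continuous. The preceding approximation extends the inequality to bounded Borel functions, and monotone convergence gives the general case.
\end{proof}

\begin{Lem}\label{Lem_backward}
Let $a\in\MM_n$, $t\in(0,T]$ and $\varphi\in C^1_b(\R^n)$. The backward equation
\begin{equation}\label{mild}
u_s=S_{t-s}\varphi+\int_s^tS_{r-s}(a_r\cdot\nabla u_r)\,dr,\qquad s\in[0,t],
\end{equation}
has a bounded solution such that
\[
\|\nabla u_s\|_\infty\leq C\min\big(\|\nabla\varphi\|_\infty,\ (t-s)^{-\frac1\alpha}\|\varphi\|_\infty\big).
\]
If $\varphi$ is a $C^1_b$ function of $x$ and of a Euclidean parameter, then so is $u_s$, for every $s$.
\end{Lem}

\begin{proof}
Set $u^{(0)}_s:=S_{t-s}\varphi$ and $u^{(j+1)}_s:=\int_s^tS_{r-s}(a_r\cdot\nabla u^{(j)}_r)\,dr$. By \eqref{morrey},
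\[
\|\nabla u^{(j+1)}_s\|_\infty\leq C\int_s^t(r-s)^{\kappa-1}\|\nabla u^{(j)}_r\|_\infty\,dr,
\]
and $\|u^{(j+1)}_s\|_\infty$ satisfies the same bound with the exponent $-\gamma/\alpha$ instead of $\kappa-1$. Denoting by $\Gamma$ the Gamma function, we get by induction
\[
\|\nabla u^{(j)}_s\|_\infty\leq C^{j+1}(t-s)^{j\kappa}\min\Big(\frac{\|\nabla\varphi\|_\infty}{\Gamma(1+j\kappa)},\ \frac{(t-s)^{-1/\alpha}\|\varphi\|_\infty}{\Gamma(1-1/\alpha+j\kappa)}\Big).
\]
It follows that $\sum_j\|u^{(j)}_s\|_\infty\leq C\|\varphi\|_\infty$, and that $u:=\sum_ju^{(j)}$ solves \eqref{mild} with the stated bounds. The estimates in terms of $\|\varphi\|_\infty$ remain valid when $\varphi$ is only bounded and continuous.

In the presence of a parameter, each $u^{(j)}_s$ is jointly $C^1$ by dominated convergence. Its derivative with respect to the parameter is the $j$-th term built from the corresponding derivative of $\varphi$. The series of derivatives thus converge uniformly.
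\end{proof}

\begin{Lem}\label{Lem_ito}
Let $X$ be a weak solution on $[s,t]$ to \eqref{linear}, with drift $c\in\MM_n$.
\begin{enumerate}
\item For every Borel function $g$, we have $\E\int_s^t|g(r,X_r)|\,dr\leq C\KK(g)$. The constant depends on $c$ only through a bound on $\|c\|_{[0,T]}$.
\item Let $\varphi\in C^1_b$, $f\in\MM_n$ and $u_r:=S_{t-r}\varphi+\int_r^tS_{r'-r}f_{r'}\,dr'$. Then
\begin{equation}\label{ito}
u(r,X_r)+\int_s^r(f-c\cdot\nabla u)(r',X_{r'})\,dr'
\end{equation}
is a martingale on $[s,t]$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\|u\|_\infty+\|\nabla u\|_\infty\leq\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+C\KK(f\1_{[s,t]})$. The function $S_\eps u$ has bounded space derivatives of all orders and is Lipschitz in time. It solves $(\partial_r+\mathcal L)S_\eps u=-S_\eps f$ for almost every $r$, where $\mathcal L$ is the generator of $Z$. Let $\tau_R$ be the minimum of $t$ and of the first time at which $\int_s^\cdot|c(r,X_r)|\,dr$ reaches $R$. By It\^o's formula, the process \eqref{ito} built from $(S_\eps u,S_\eps f)$ and stopped at $\tau_R$ is a martingale.

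Suppose first that $\varphi=0$ and that $f\geq0$ is bounded and continuous. Letting $\eps\to0$ by dominated convergence, we obtain
\[
\E\int_s^{\tau_R}f(r,X_r)\,dr\leq C\,\KK(f\1_{[s,t]})\Big(1+\E\int_s^{\tau_R}|c(r,X_r)|\,dr\Big).
\]
By Lemma \ref{Lem_norms} (4), this holds for all Borel $f\geq0$, and in particular for $f=|c|$. If $t-s$ is small enough, then $C\KK(c\1_{[s,t]})\leq\frac12$ by \eqref{kato}. The last expectation is finite, hence at most $1$. We let $R\to\infty$ and sum over short intervals to get (1).

We can now remove the stopping time. For $f\in\MM_n$ and any bounded continuous $\widetilde f$, item (1) and the inequality $\KK(S_\eps g)\leq\KK(g)$ give
\[
\limsup_{\eps\to0}\E\int_s^t|S_\eps f-f|(r,X_r)\,dr\leq C\KK(f-\widetilde f).
\]
The right-hand side can be made arbitrarily small. Since $S_\eps u\to u$ and $\nabla S_\eps u\to\nabla u$ pointwise and boundedly, the martingales converge in $L^1$ to \eqref{ito}. This proves (2).
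\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_linear}]\

\noindent\textbf{Step 1: Existence.} The drift $S_\eps a$ is bounded and Lipschitz in space, and its norm $\|\cdot\|_{[0,T]}$ does not exceed that of $a$. Let $X^\eps=\xi+A^\eps+Z$ be the corresponding strong solution, where $A^\eps$ is the integral of the drift. For every bounded continuous $\widetilde a$, Lemma \ref{Lem_ito} (1) gives, uniformly in $\eps$,
\begin{equation}\label{exist}
\E\sup_t\Big|A^\eps_t-\int^tS_\eps\widetilde a(r,X^\eps_r)\,dr\Big|\leq C\KK(a-\widetilde a).
\end{equation}
The integral is a $\|\widetilde a\|_\infty$-Lipschitz path, and the right-hand side can be made arbitrarily small. Hence $(A^\eps)_\eps$ is tight for the uniform topology.

Let $(\xi,A,Z)$ be a limit point in law as $\eps\to0$, and set $X:=\xi+A+Z$. The increments of $Z$ remain independent of the past of $(\xi,A,Z)$. The estimate of Lemma \ref{Lem_ito} (1) passes to $X$ for bounded continuous functions, and then for Borel functions by Lemma \ref{Lem_norms} (4). Since $S_\eps\widetilde a\to\widetilde a$ locally uniformly, \eqref{exist} also passes to the limit. Letting $\KK(a-\widetilde a)\to0$, we conclude that $A_t=\int^ta(r,X_r)\,dr$.\\

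\noindent\textbf{Step 2: Uniqueness.} Let $u$ be the solution to \eqref{mild} given by Lemma \ref{Lem_backward}. For any weak solution $X$, Lemma \ref{Lem_ito} (2) with $f=a\cdot\nabla u$ shows that
\[
\E[\varphi(X_t)\,|\,\mathcal F_s]=u(s,X_s).
\]
This proves the Markov property and determines all finite-dimensional distributions. It also identifies the solution to \eqref{mild} with the action of the transition operator on $\varphi$.\\

\noindent\textbf{Step 3: Estimates on the density.} Let $B'$ be a bound on the norms of $a$ and $c$. Define $p^a_0(s,x,t,y):=q_{t-s}(y-x)$ and
\[
p^a_{j+1}(s,x,t,y):=\int_s^t\int p^a_j(s,x,r,z)\,a(r,z)\cdot\nabla_z\big[q_{t-r}(y-z)\big]\,dz\,dr.
\]
By \eqref{loggrad} and \eqref{bridge}, every Borel function $f$ satisfies
\[
\int_s^t\int q_{r-s}(z-x)\,|f(r,z)|\,|\nabla q_{t-r}(y-z)|\,dz\,dr\leq C_1(t-s)^\kappa\|f\|_{[s,t]}\,q_{t-s}(y-x).
\]
Choose $h_0$ such that $C_1B'h_0^\kappa\leq\frac13$. For $t-s\leq h_0$, an induction gives
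\[
|p^a_j|\leq3^{-j}p^a_0,\qquad|p^a_j-p^c_j|\leq j\,3^{1-j}\,C_1(t-s)^\kappa\|a-c\|_{[s,t]}\,p^a_0.
\]
The first bound also holds with absolute values inside all the integrals. By Fubini's theorem, $\int p^a_j(s,x,t,y)\varphi(y)\,dy$ is therefore the term $u^{(j)}_s(x)$ in the proof of Lemma \ref{Lem_backward}. By Step 2, $p^a:=\sum_jp^a_j$ is the transition density. It satisfies
\[
\tfrac12p^a_0\leq p^a\leq\tfrac32p^a_0,\qquad|p^a-p^c|\leq C(t-s)^\kappa\|a-c\|_{[s,t]}\,p^a_0.
\]
This proves \eqref{twosided} and \eqref{ratio} when $t-s\leq h_0$. A general interval is split into at most $1+T/h_0$ intervals of length at most $h_0$. Both estimates then follow by composing the kernels.
\end{proof}

\end{document}
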